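\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\card}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Optimal bounds for Jacobians]{Optimal bounds for the number of points on Jacobian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the distribution of Frobenius angles found by Oesterl\'e, which bounds the number of points on a curve of given genus over $\FF_q$, also bounds the number of points on its Jacobian. We construct a second distribution, which bounds the Jacobian from below in terms of the number of points on the curve. For $q \geq 16$, these two bounds solve the linear programming problems defined by Weil's theorem and the positivity of the numbers of closed points. As an application, we find the exact maximum number of points on a Jacobian in the genus of each Ree curve.
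\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec_intro}

Let $C$ be a smooth, projective, absolutely irreducible curve of genus $g \geq 1$ over $\FF_q$, with Jacobian $J_C$. Write $N_n = \card{C(\FF_{q^n})}$ and $N = N_1$, and let $B_n$ be the number of closed points of degree $n$. Y.~Aubry, S.~Haloui and G.~Lachaud \cite{AHL}, continuing the work of G.~Lachaud and M.~Martin-Deschamps \cite{LMD}, deduced several bounds for $\card{J_C(\FF_q)}$ from Weil's theorem and from one of the conditions
\begin{equation}
\label{CondN}
\tag{\textbf{N}}
N_n \geq N_1 \geq 0 \quad (n \geq 1),
\end{equation}
\begin{equation}
\label{CondB}
\tag{\textbf{B}}
B_n \geq 0 \quad (n \geq 1).
\end{equation}
One would like to know the best bounds that these conditions can give. For the number of points on the curve itself, this question was answered by J.~Oesterl\'e \cite[Ch.~VI]{Serre}. He replaced the Frobenius angles by an arbitrary positive measure, and obtained a bound $N \leq N^*(g)$ together with an extremal measure $\mu^*$.

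This article has three aims. The first is to do the same for the upper bound on the Jacobian. For a measure $\mu$ on $[0,\pi]$, put
$$
h(\mu) = \exp \int \log (q + 1 - 2 q^{1/2} \cos \theta) \, d\mu(\theta).
$$
We prove, for every $q$ and $g$, that
$$
\card{J_C(\FF_q)} \leq h(\mu^*),
$$
with equality if and only if $C$ attains Oesterl\'e's bound (Theorem \ref{Upper}). The same measure bounds the zeta function $\zeta_C(s)$ at every real $s > 1$. This does not follow formally from $N \leq N^*(g)$, since a curve with fewer rational points may have more points of higher degree.

The second aim is the lower bound. We construct a measure $\mu_{g,N}$, by linear algebra from $q$, $g$ and $N$, such that
$$
\card{J_C(\FF_q)} \geq h(\mu_{g,N})
$$
(Theorem \ref{Lower}). If $q \geq 16$, both $\mu^*$ and $\mu_{g,N}$ satisfy \eqref{CondN} and \eqref{CondB}, so that neither bound can be improved within the class of such measures (Theorem \ref{Optimal}). For $g \geq q$, the two bounds read
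$$
\frac{e^{-\gamma + O(1/L)}}{L} \Bigl( \frac{q}{q-1} \Bigr)^{N - 1}
\leq \frac{\card{J_C(\FF_q)}}{q^g} \leq
\frac{e^{-\gamma + O(1/L)}}{L} \Bigl( \frac{q}{q-1} \Bigr)^{N^*(g) - 1},
$$
where $L = 2 \log_q g$, $\gamma$ is Euler's constant, and the implied constants are absolute.

The third aim concerns the maxima $N_q(g)$ and $J_q(g)$ of $\card{C(\FF_q)}$ and $\card{J_C(\FF_q)}$ in genus $g$. The number $J_q(2)$ is computed in \cite{AHL}. We determine $J_q(g)$ whenever Oesterl\'e's bound is attained. For instance, if $q = 3 q_0^2$ with $q_0 = 3^s$, $s \geq 1$, and $g = \frac{3}{2} q_0 (q-1)(q+q_0+1)$, then
$$
J_q(g) = (q + 3 q_0 + 1)^{q_0 (q^2 - 1)} \, (q+1)^{q_0 (q-1)(q + 3 q_0 + 1)/2}.
$$
It is observed in \cite{AHL} that, in genus $2$, a curve whose Jacobian has $J_q(g)$ points has $N_q(g)$ points, and the case of higher genus is left open. We show that this holds in each genus for all large $q$.

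The asymptotic form of the problem, with $q$ fixed and up to factors $e^{o(g)}$, was solved by M.~Tsfasman \cite{Tsfasman}. Explicit bounds in a given genus, in terms of the numbers of points of small degree, are due to S.~Ballet, R.~Rolland and S.~Tutdere \cite{BRT}, and to P.~Lebacque and A.~Zykin \cite{LZ}. What is new here is the exact solution in each genus. We use Toeplitz matrices, as E.~Hallouin and M.~Perret do in \cite{HP} for the number of points on the curve. Bounding an integral by interpolation at the points of an extremal measure is the method of Markov and Krein \cite{KN}. Its combination with sign conditions on the coefficients is familiar from the work of H.~Cohn and A.~Kumar on spherical codes \cite{CK}. Our main task is to prove these sign conditions.

These results fall short of a determination of $J_q(g)$ in general. The bounds are optimal for measures, and we do not claim that curves approach them in every genus. In particular, Tsfasman's exponential rate is not improved. The limit of $J_q(g)^{1/g}$, like that of $N_q(g)/g$ (see \cite{EHKPWZ}), is not shown to exist.

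The article is organized as follows. Section \ref{sec_virtual} sets up the problem. It contains a formula comparing two measures (Proposition \ref{Compare}) and a study of the relevant Toeplitz matrices. In Section \ref{sec_jac} we prove the upper bound ($\S$ \ref{subsec_upper}) and the lower bound ($\S$ \ref{subsec_lower}), and then discuss their accuracy ($\S$ \ref{subsec_discussion}). Section \ref{sec_max} deals with maximal Jacobians.

\section{Virtual zeta functions}
\label{sec_virtual}

\subsection{Distributions}
\label{subsec_distributions}

Throughout, $r = q^{1/2}$. A \emph{distribution of genus $g$}, where $g > 0$ is a real number, is a positive measure $\mu$ of mass $g$ on $[0,\pi]$. We put
$$
s_n(\mu) = 2 \int \cos n\theta \, d\mu \quad (n \geq 0), \qquad
N_n(\mu) = q^n + 1 - r^n s_n(\mu) \quad (n \geq 1),
$$
and define $B_n(\mu)$ by $N_n(\mu) = \sum_{e \mid n} e B_e(\mu)$. We call $\mu$ \emph{admissible} if it satisfies \eqref{CondN}. For $0 < t \leq 1/q$, let
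$$
P_\mu(t) = \exp \int \log (1 - 2 r t \cos \theta + q t^2) \, d\mu,
\qquad \text{so that} \quad h(\mu) = q^g P_\mu(1/q).
$$
If the Frobenius eigenvalues of a curve $C$ are $r e^{\pm i \theta_1}, \dots, r e^{\pm i \theta_g}$, then $\mu_C = \sum_j \delta_{\theta_j}$ is admissible. Moreover $P_{\mu_C}$ is the numerator of the zeta function of $C$, and $h(\mu_C) = \card{J_C(\FF_q)}$.

To a vector $v = (v_0, \dots, v_k) \in \RR^{k+1}$ we attach the polynomial $V(z) = \sum_j v_j z^j$. Then
\begin{equation}
\label{Form}
\sum_{i,j} s_{\card{i-j}}(\mu) \, v_i v_j = 2 \int \card{V(e^{i\theta})}^2 \, d\mu \geq 0.
\end{equation}
The converse is the theorem of Carath\'eodory and Toeplitz \cite[Ch.~4]{GS}, which we use in the following form. \emph{If a real matrix $(s_{\card{i-j}})_{0 \leq i,j \leq k}$ with $s_0 > 0$ is positive semidefinite and singular, there is exactly one distribution $\mu$ with $s_n(\mu) = s_n$ for $0 \leq n \leq k$.} By \eqref{Form}, if $v$ is in the kernel of this matrix, then $V(e^{i\theta})$ vanishes on the support of $\mu$.

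\subsection{A comparison formula}
\label{subsec_comparison}

Let $V$ be a real polynomial of degree $k \geq 1$ with no zero in $[0,1)$. Write
$$
f(z) = V(z) V(1/z) = \sum_{n \in \ZZ} c_n z^n,
$$
so that $c_{-n} = c_n$, and $c_n = 0$ for $n > k$. Let
$$
\Pi_\rho(\theta) = \sum_{n \in \ZZ} \rho^{\card{n}} e^{i n \theta} > 0, \qquad
\phi_\rho(j) = \max(\rho^{-j} - \rho^{j}, 0) \qquad (0 < \rho < 1).
$$
Fix $t$ with $0 < t \leq 1/q$, and define, for $n \geq 1$,
\begin{equation}
\label{DefH}
H_n = \int_0^{rt} \frac{1}{f(\rho)} \sum_{j \geq 1} c_{n+j} \, \phi_\rho(j) \, \frac{d\rho}{\rho}, \qquad
E(\theta) = \int_0^{rt} \frac{\Pi_\rho(\theta)}{f(\rho)} \, \frac{d\rho}{\rho}.
\end{equation}
These integrals converge, since $f$ has a pole of order $k$ at $0$. Note that $H_n = 0$ for $n \geq k$.

\begin{proposition}
\label{Compare}
Let $\mu$ and $\nu$ be distributions of the same genus, and assume that $V(e^{i\theta})$ vanishes on the support of $\nu$. Then
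$$
\log \frac{P_\mu(t)}{P_\nu(t)} =
\sum_{n=1}^{k-1} H_n r^{-n} \bigl( N_n(\mu) - N_n(\nu) \bigr) - \int f(e^{i\theta}) E(\theta) \, d\mu.
$$
\end{proposition}

\begin{proof}
Since $f(\rho) = \sum_l c_l \rho^{-l}$, the coefficient of $e^{in\theta}$ in $(f(\rho) - f(e^{i\theta})) \Pi_\rho(\theta)$ is, for $n \geq 0$,
$$
\sum_l c_l (\rho^{n-l} - \rho^{\card{n-l}}) = \sum_{j \geq 1} c_{n+j} \, \phi_\rho(j).
$$
Divide by $f(\rho)$ and insert the result in the identity
$$
- \log (1 - 2 r t \cos \theta + q t^2) = \int_0^{rt} (\Pi_\rho(\theta) - 1) \, \frac{d\rho}{\rho}.
$$
We obtain, for some constant $H_0$,
$$
- \log (1 - 2 r t \cos \theta + q t^2) = H_0 + 2 \sum_{n=1}^{k-1} H_n \cos n\theta + f(e^{i\theta}) E(\theta).
$$
It remains to integrate against $\nu - \mu$.
\end{proof}

\subsection{Toeplitz matrices}
\label{subsec_toeplitz}

For real numbers $g$ and $N \geq 0$, put
$$
\lambda = N - 1, \qquad \sigma_n = r^n - \lambda r^{-n} \quad (n \geq 0).
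$$
The sequence $(\sigma_n)$ is strictly increasing, because $\lambda \geq -1$. For every distribution $\mu$,
\begin{equation}
\label{Sigma}
N_n(\mu) - N = r^n (\sigma_n - s_n(\mu)) \quad (n \geq 1).
\end{equation}
For $k \geq 0$, let
$$
K_k = (\sigma_{\card{i-j}})_{0 \leq i,j \leq k}, \qquad T_k = T_k(g,N) = K_k + (2g + N - 2) I.
$$
Thus $T_k$ is obtained from $K_k$ by replacing each diagonal entry by $2g$. From now on $k \geq 1$. A vector $v \in \RR^{k+1}$ is \emph{even} if $v_{k-j} = v_j$ for all $j$, and \emph{odd} if $v_{k-j} = - v_j$ for all $j$. Both subspaces are stable under $K_k$. For odd $v$,
\begin{equation}
\label{OddForm}
v^{T} K_k v = 2 \sum_{0 \leq i,j < k/2} (\sigma_{\card{i-j}} - \sigma_{k-i-j}) \, v_i v_j,
\end{equation}
and all the coefficients in this sum are negative.

For $b \in \RR$, define a symmetric tridiagonal matrix $D_b$ by
$$
(D_b y)_i = (r + r^{-1}) y_i - y_{i-1} - y_{i+1} \quad (0 \leq i \leq k), \qquad
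y_{-1} = b y_0, \quad y_{k+1} = b y_k.
$$
It preserves parity and, as a quadratic form, it is nonincreasing in $b$. By the Perron--Frobenius theorem, its least eigenvalue is simple and is the only one with a positive eigenvector. Let
$$
\kappa = r + r^{-1} - 2 \cos \frac{\pi}{k+1}.
$$
The eigenvectors of $D_{\pm 1}$ are the usual sines and cosines. The matrix $D_1$ is positive definite, and its least eigenvalue on odd vectors is $\kappa$. The least eigenvalue of $D_{-1}$ is also $\kappa$.

\begin{lemma}
\label{Inverse}
Assume $N > 0$ and $\lambda \neq r^k$, and put
$$
b^{+} = \frac{r^{k+1} - \lambda/r}{r^k - \lambda}, \qquad
b^{-} = \frac{r^{k+1} + \lambda/r}{r^k + \lambda}, \qquad
a = (r - r^{-1}) N.
$$
Then $D_{b^+} K_k = - a I$ on even vectors, and $D_{b^-} K_k = - a I$ on odd vectors.
\end{lemma}

\begin{proof}
Let $v_{k-j} = \pm v_j$, and define $y_i = \sum_j \sigma_{\card{i-j}} v_j$ for all $i \in \ZZ$. The number $(r + r^{-1}) \sigma_{\card{n}} - \sigma_{\card{n-1}} - \sigma_{\card{n+1}}$ equals $-a$ if $n = 0$, and vanishes otherwise. Hence
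$$
(r + r^{-1}) y_i - y_{i-1} - y_{i+1} = - a v_i \quad (0 \leq i \leq k).
$$
For $i \leq 0$ we have $y_i = (\pm r^{k-i} - \lambda r^{i}) V(1/r)$, so that $y_{-1} = b^{\pm} y_0$. By symmetry, $y_{k+1} = b^{\pm} y_k$.
\end{proof}

\begin{proposition}
\label{OddLeast}
If $\lambda \leq r^{k+1}$, the least eigenvalue of $T_k$ has an odd eigenvector.
\end{proposition}

\begin{proof}
It is enough to consider $K_k$, and by continuity we may assume $N > 0$ and $\lambda \neq r^k$. Let $x$ be the least eigenvalue of $D_{b^-}$ on odd vectors. Since $b^- \geq 1$, we have $x \leq \kappa$. Replacing the entries of index $j < k/2$ of an odd vector by their absolute values does not increase the form $D_{b^-}$. So $x$ has an eigenvector in which these entries are nonnegative. By \eqref{OddForm}, the corresponding eigenvalue $-a/x$ of $K_k$ is negative. Therefore $x > 0$ and $-a/x \leq -a/\kappa$.

By Lemma \ref{Inverse}, it remains to see that every positive eigenvalue of $D_{b^+}$ on even vectors is at least $\kappa$. If $\lambda > r^k$, this holds because $b^+ \leq -1$. Suppose $\lambda < r^k$. Then
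$$
\sigma_0 + \sigma_k = (r^k - \lambda)(1 + r^{-k}) > 0,
$$
so the form $K_k$ is positive at $(1, 0, \dots, 0, 1)$, and the least eigenvalue of $D_{b^+}$ on even vectors is negative. By interlacing, the other ones, if any, are at least the minimum of the form $D_{b^+}$ on unit vectors with $y_0 = y_k = 0$. This minimum is $r + r^{-1} - 2 \cos(\pi/k) > \kappa$.
\end{proof}

We now recall Oesterl\'e's construction. Let $N > q + 1$, and let $d \geq 1$ be the integer such that
$$
r^{d+1} < \lambda \leq r^{d+2}.
$$
Put $u = (r^{d+2} - \lambda)/(\lambda r - r^{d+1})$, so that $0 \leq u < 1$. Let $\varphi$ be the unique solution of
$$
\cos \frac{(d+2) \varphi}{2} + u \cos \frac{d \varphi}{2} = 0, \qquad
\frac{\pi}{d+2} \leq \varphi < \frac{\pi}{d+1},
$$
and define
\begin{equation}
\label{DefV}
g^*(N) = \frac{(N-2) r \cos \varphi + q + 1 - N}{q + 1 - 2 r \cos \varphi}, \qquad
v_j = \cos \Bigl( \bigl(j - \tfrac{d}{2}\bigr) \varphi \Bigr) > 0 \quad (0 \leq j \leq d).
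\end{equation}
The next statement is due to Oesterl\'e \cite[Ch.~VI]{Serre}. We include a proof, which is short at this point.

\begin{proposition}
\label{Oesterle}
Let $N > q + 1$.
\begin{enumerate}
\item
\label{Oes1}
The matrix $T_d(g^*(N),N)$ is positive semidefinite, with kernel $\RR v$.
\item
\label{Oes2}
There is a unique distribution $\mu^*_N$ of genus $g^*(N)$ with $N_n(\mu^*_N) = N$ for $1 \leq n \leq d$. It satisfies $N_{d+1}(\mu^*_N) \geq N$.
\item
\label{Oes3}
If $\mu$ is admissible of genus $g$ and $N_1(\mu) \geq N$, then $g \geq g^*(N)$, with equality only if $\mu = \mu^*_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{Inverse} with $k = d$. Here $b^+ = -u$, and the definition of $\varphi$ shows that $v$ is an eigenvector of $D_{b^+}$, with eigenvalue $x = r + r^{-1} - 2 \cos \varphi$. This eigenvalue is the least one, and $0 < x < \kappa$. Since $b^- < 1$, the eigenvalues of $D_{b^-}$ on odd vectors are at least $\kappa$. So the least eigenvalue of $K_d$ is simple and equals
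$$
- \frac{a}{x} = - \frac{(q-1) N}{q + 1 - 2 r \cos \varphi} = - (2 g^*(N) + N - 2).
$$
This proves \eqref{Oes1}. The existence and uniqueness of $\mu^*_N$ follow from \eqref{Sigma} and the theorem of Carath\'eodory and Toeplitz. Since $V(e^{i\theta})$ vanishes on the support of $\mu^*_N$, we have $\sum_j v_j s_{j+1}(\mu^*_N) = 0$. With $y_i$ as in the proof of Lemma \ref{Inverse}, we get
$$
v_d \bigl( \sigma_{d+1} - s_{d+1}(\mu^*_N) \bigr) = \sum_j v_j \sigma_{j+1} = y_{-1} = - u y_0 = \frac{u a v_0}{x} \geq 0,
$$
which completes \eqref{Oes2}. In \eqref{Oes3}, we have $s_n(\mu) \leq \sigma_n$ for $n \geq 1$. As $v$ is positive,
$$
0 \leq \sum_{i,j} s_{\card{i-j}}(\mu) \, v_i v_j \leq v^T T_d(g,N) v = 2 (g - g^*(N)) \sum_j v_j^2.
$$
If $g = g^*(N)$, this forces $s_n(\mu) = \sigma_n$ for $1 \leq n \leq d$.
\end{proof}

The function $g^*$ is continuous, and it tends to $0$ at $q+1$ and to infinity at infinity. For $g > 0$, \emph{Oesterl\'e's bound} $N^* = N^*(g)$ is the least solution of $g^*(N^*) = g$, and we write $\mu^* = \mu^*_{N^*}$. By \eqref{Oes3}, an admissible distribution of genus $g$ has $N_1 \leq N^*$, with equality only if it is $\mu^*$.

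\section{Jacobians}
\label{sec_jac}

\subsection{Upper bounds}
\label{subsec_upper}

Fix $g$ and $t$, with $0 < t \leq 1/q$. In this subsection $d$, $\varphi$ and $v$ are those attached to $N^*$, and $f$, $c_n$, $H_n$, $E$ are attached to $V$ as in $\S$ \ref{subsec_comparison}. Then $c_n > 0$ for $\card{n} \leq d$, $H_n > 0$ for $1 \leq n < d$, and $E > 0$.

The sequence $(v_j)$ is positive and concave, hence log-concave. Log-concavity is preserved by convolution, so $(c_n)$ is log-concave too.

\begin{lemma}
\label{Ratios}
If $d \geq 3$, then $\frac{2}{5} c_1 \leq c_2 \leq c_1$ and $H_1 \geq 2 r H_2$.
\end{lemma}

\begin{proof}
Since $(c_n)$ is even and log-concave, $c_2 \leq c_1$. If $d = 3$, then $v$ is proportional to $(\alpha,1,1,\alpha)$ with $\alpha = 2 \cos \varphi - 1 \geq \sqrt{2} - 1$, and $c_2/c_1 = 2\alpha/(1 + 2\alpha) > 2/5$. If $d = 4$, then $v = (\beta,\alpha,1,\alpha,\beta)$ with $0.8 \leq \alpha \leq 0.87$ and $0.3 \leq \beta \leq 0.5$, so that
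$$
c_1 = 2 \alpha (1 + \beta) \leq 2.61, \qquad c_2 = \alpha^2 + 2 \beta \geq 1.24.
$$
If $d \geq 5$, we use the formula
$$
2 c_n = (d + 1 - n) \cos n\varphi + \frac{\sin (d+1-n)\varphi}{\sin \varphi} \quad (0 \leq n \leq d).
$$
Since $\varphi \leq \pi/6$, we have $(d-1) \cos 2\varphi \geq \frac{2}{5} d \cos \varphi$. Since $d \varphi \leq \pi \leq (2d-1) \varphi$, we have $\sin (d-1)\varphi \geq \sin d\varphi \geq 0$. This proves the first assertion.

For the second, write $H_n = \int_0^{rt} \rho^{n-1} \eta_n(\rho) \, d\rho$, where
$$
\eta_n(\rho) = \frac{\sum_l c_l \rho^{-l} \max(1 - \rho^{2(l-n)}, 0)}{\sum_l c_l \rho^{-l}}.
$$
Clearly $\eta_2 \leq \eta_1$. The function being averaged is nondecreasing in $l$ and nonincreasing in $\rho$. When $\rho$ increases, the weights $c_l \rho^{-l}$ are multiplied by a decreasing function of $l$. So $\eta_n$ is nonincreasing, and Chebyshev's integral inequality gives
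$$
H_2 = \int_0^{rt} \rho \, \eta_2(\rho) \, d\rho \leq \frac{rt}{2} \int_0^{rt} \eta_2(\rho) \, d\rho \leq \frac{H_1}{2r}.
$$
\end{proof}

\begin{lemma}
\label{Signs}
Let
$$
\Lambda = \frac{\sum_{n=1}^{d} H_n r^{-n}}{\sum_{n=1}^{d} c_n r^{-n}}.
$$
Then $H_n < \Lambda c_n$ for $2 \leq n \leq d$.
\end{lemma}

\begin{proof}
If $d = 1$ there is nothing to prove. If $d = 2$, then $H_2 = 0$ and $\Lambda > 0$. Assume $d \geq 3$. By log-concavity, $c_{n+j}/c_n$ is nonincreasing in $n$ for each $j \geq 1$. By \eqref{DefH}, the same is true of $H_n/c_n$. It is thus enough to treat $n = 2$.

Put $y = c_2/c_1$, so that $c_n \leq c_2 y^{n-2}$ for $n \geq 2$. Using Lemma \ref{Ratios}, we have
$$
\frac{1}{H_2} \sum_{n=1}^{d} H_n r^{-n} \geq 2 + \frac{1}{r^2}, \qquad
\frac{1}{c_2} \sum_{n=1}^{d} c_n r^{-n} \leq \frac{1}{y r} + \frac{1}{r^2} + \frac{y}{r^2 (r - y)}.
$$
It remains to check that
$$
\frac{1}{y r} + \frac{y}{r^2 (r - y)} < 2 \qquad \text{for} \quad \frac{2}{5} \leq y \leq 1, \quad r \geq \sqrt{2}.
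$$
The left hand side is decreasing in $r$ and convex in $y$. For $r = \sqrt{2}$, it is less than $1.97$ at $y = 2/5$, and less than $1.92$ at $y = 1$.
\end{proof}

\begin{theorem}
\label{Upper}
Let $\mu$ be an admissible distribution of genus $g$, and let $0 < t \leq 1/q$. Then
$$
P_\mu(t) \leq P_{\mu^*}(t),
$$
with equality if and only if $N_1(\mu) = N^*(g)$. In particular, every curve $C$ of genus $g$ over $\FF_q$ satisfies
\begin{equation}
\label{BoundI}
\tag{\textbf{I}}
\card{J_C(\FF_q)} \leq h(\mu^*).
\end{equation}
\end{theorem}

\begin{proof}
Put $\delta_n = N_n(\mu) - N^*$, so that $\delta_n \geq \delta_1$ by \eqref{CondN}. Since $f(e^{i\theta})$ vanishes on the support of $\mu^*$,
\begin{equation}
\label{IntF}
\int f(e^{i\theta}) \, d\mu = \sum_{n=1}^{d} c_n \bigl( s_n(\mu) - s_n(\mu^*) \bigr) = - \sum_{n=1}^{d} c_n r^{-n} \delta_n.
\end{equation}
By the definition of $\Lambda$, we have $\sum_{n=1}^{d} (H_n - \Lambda c_n) r^{-n} = 0$. Hence Proposition \ref{Compare} and \eqref{IntF} give
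$$
\log \frac{P_\mu(t)}{P_{\mu^*}(t)} =
\sum_{n=2}^{d} (H_n - \Lambda c_n) \, r^{-n} (\delta_n - \delta_1)
- \int f(e^{i\theta}) \bigl( \Lambda + E(\theta) \bigr) \, d\mu.
$$
The sum is $\leq 0$ by Lemma \ref{Signs}, and the integral is $\geq 0$. This proves the inequality.

In case of equality, $\delta_n = \delta_1$ for $n \leq d$ and $\int f(e^{i\theta}) \, d\mu = 0$, whence $\delta_1 = 0$ by \eqref{IntF}. Conversely, if $\delta_1 = 0$, then $\mu = \mu^*$ by Proposition \ref{Oesterle}\eqref{Oes3}.
\end{proof}

\subsection{Lower bounds}
\label{subsec_lower}

We say that the pair $(g,N)$ is \emph{admissible} if there is an admissible distribution of genus $g$ with $N_1 = N$. Fix such a pair. Since $\sigma_n$ tends to infinity, there is a least integer $m \geq 1$ such that $T_m(g,N)$ is not positive definite.

\begin{lemma}
\label{Dichotomy}
If $N < N^*(g)$, then $\lambda \leq r^{m+1}$, and $T_m$ is not positive definite on odd vectors.
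\end{lemma}

\begin{proof}
Suppose $\lambda > r^{m+1}$. Then $N > q+1$, and the integer $d$ attached to $N$ is at least $m$. Proposition \ref{Oesterle}\eqref{Oes3} gives $g \geq g^*(N)$, and the inequality is strict because $N < N^*(g)$. By Proposition \ref{Oesterle}\eqref{Oes1}, the matrix $T_d(g,N)$ is positive definite. So is its submatrix $T_m$, a contradiction. The second assertion now follows from Proposition \ref{OddLeast}.
\end{proof}

If $N = N^*(g)$, we put $\mu_{g,N} = \mu^*$. Assume $N < N^*(g)$. Let $T(s)$ be the matrix obtained from $T_m$ by replacing the two corner entries $\sigma_m$ by a real number $s$. The Schur complement in $T(s)$ of the block with indices $1, \dots, m-1$ has the form
$$
\begin{pmatrix} \alpha & s - \beta \\ s - \beta & \alpha \end{pmatrix},
$$
where $\alpha$ and $\beta$ do not depend on $s$, and $\alpha > 0$ because $T_{m-1}$ is positive definite. Thus $T(s)$ is positive definite on odd vectors if and only if $s < \alpha + \beta$, and Lemma \ref{Dichotomy} shows that $\alpha + \beta \leq \sigma_m$.

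The matrix $T(\alpha + \beta)$ is positive semidefinite, and its kernel is spanned by an odd vector $v$ with $v_0 = 1$. We define $\mu_{g,N}$ to be the distribution attached to this matrix. It has genus $g$, it is supported on the zeros of $V(e^{i\theta})$, and
\begin{equation}
\label{Greedy}
N_n(\mu_{g,N}) = N \quad (1 \leq n < m), \qquad N_m(\mu_{g,N}) \geq N.
\end{equation}
If $m = 1$, admissibility of the pair forces $\sigma_1 = 2g = \alpha + \beta$. So $N_1(\mu_{g,N}) = N$ in all cases.

\begin{theorem}
\label{Lower}
Let $\mu$ be an admissible distribution of genus $g$ with $N_1(\mu) = N$, and let $0 < t \leq 1/q$. Then
$$
P_\mu(t) \geq P_{\mu_{g,N}}(t).
$$
In particular, every curve $C$ of genus $g$ over $\FF_q$ with $N$ rational points satisfies
\begin{equation}
\label{BoundII}
\tag{\textbf{II}}
\card{J_C(\FF_q)} \geq h(\mu_{g,N}).
\end{equation}
\end{theorem}

\begin{proof}
If $N = N^*(g)$, then $\mu = \mu^*$. So assume $N < N^*(g)$, and let $v$ be as above.

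On odd vectors, written in the coordinates $v_j$ with $j < m/2$, the form $T(\alpha+\beta)$ differs from \eqref{OddForm} only in its diagonal coefficients. Its other coefficients are therefore negative, and replacing these coordinates by their absolute values does not increase it. As the form is positive semidefinite with kernel $\RR v$, we conclude that $v_j \geq 0$ for $j < m/2$. Since $v$ is odd, all the partial sums $v_0 + \dots + v_j$ are nonnegative, and the last one is zero. Hence $V(z) = (1-z) W(z)$, where $W$ has nonnegative coefficients, and
$$
f(z) = V(z) V(1/z) = (2 - z - z^{-1}) \sum_l e_l z^l, \qquad e_l \geq 0.
$$
In particular $f(\rho) < 0$ for $0 < \rho < 1$, and $E < 0$.

The function $\phi_\rho$ is convex on $\ZZ$ and vanishes for $j \leq 0$. Consequently
$$
\sum_{j \geq 1} c_{n+j} \, \phi_\rho(j) =
- \sum_{j \in \ZZ} e_{n+j} \bigl( \phi_\rho(j+1) - 2 \phi_\rho(j) + \phi_\rho(j-1) \bigr) \leq 0,
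$$
so that $H_n \geq 0$ for all $n \geq 1$. Now apply Proposition \ref{Compare} with $k = m$ and $\nu = \mu_{g,N}$. By \eqref{CondN} and \eqref{Greedy}, each term of the sum is nonnegative, and the integral which is subtracted is $\leq 0$.
\end{proof}

\subsection{Discussing the bounds}
\label{subsec_discussion}

Let $\nu$ be one of the extremal distributions of genus $g$, and let $N = N_1(\nu)$. Put $k = d+1$ if $\nu = \mu^*$, and $k = m$ if $\nu = \mu_{g,N}$ with $N < N^*(g)$.

\begin{lemma}
\label{Size}
We have $N_n(\nu) = N$ for $1 \leq n < k$, and $N_k(\nu) \geq N$. Moreover
$$
\lambda \leq r^{k+1}, \qquad 2 g \leq \frac{3 r^{k+1}}{r - 1} - 1.
$$
\end{lemma}

\begin{proof}
Only the last inequality has not yet been proved. Since $- \sigma_n \leq r^{k+1-n}$, a sum of terms $- \sigma_{\card{i-j}}$ over any set of indices $j \neq i$ is at most $2 r^{k+1}/(r-1)$.

If $\nu = \mu^*$, consider the equation $(T_d v)_i = 0$, where $v_i$ is the largest entry of the positive vector $v$. It gives $2g \leq 2 r^{k+1}/(r-1)$, which is enough.

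Otherwise, in the coordinates $v_j$ with $j < k/2$, the form $T_k$ on odd vectors has matrix $2(2g I - R)$, where
$$
R_{ii} = \sigma_{k-2i}, \qquad R_{ij} = \sigma_{k-i-j} - \sigma_{\card{i-j}} > 0 \quad (i \neq j).
$$
This form is not positive definite, so $2g$ is at most the largest row sum of $R$. Hence
$$
2 g \leq \sum_{n=1}^{k} (r^n + r^{-n}) + \frac{2 r^{k+1}}{r-1} \leq \frac{3 r^{k+1}}{r-1} - 1.
$$
\end{proof}

\begin{theorem}
\label{Optimal}
Assume $q \geq 16$. Then $\mu^*$, and $\mu_{g,N}$ for every admissible pair $(g,N)$, satisfy \eqref{CondN} and \eqref{CondB}. Hence, under either condition, $h(\mu^*)$ is the maximum of $h$ on distributions of genus $g$, and $h(\mu_{g,N})$ is its minimum on those with $N_1 = N$.
\end{theorem}

\begin{proof}
Since $r \geq 4$, Lemma \ref{Size} gives, for $n > k$,
$$
s_n(\nu) \leq 2g \leq r^{k+1} - 1 \leq \sigma_{k+1} \leq \sigma_n.
$$
This proves \eqref{CondN}. If $2 \leq n \leq k+1$, then $N_e(\nu) = N$ for every proper divisor $e$ of $n$, and M\"obius inversion gives $n B_n(\nu) = N_n(\nu) - N \geq 0$. If $n \geq k+2$, then $2g \leq r^{n-1}$, so that $0 \leq N_e(\nu) \leq 3 r^{n-1+e}$ for $e \leq n/2$. Therefore
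$$
n B_n(\nu) \geq N_n(\nu) - \sum_{e \leq n/2} N_e(\nu) \geq r^{2n} - r^{2n-1} - 4 r^{3n/2 - 1} > 0.
$$
Finally \eqref{CondB} implies \eqref{CondN}, so Theorems \ref{Upper} and \ref{Lower} apply under either condition.
\end{proof}

\begin{proposition}
\label{Asymptotic}
Assume $g \geq q$, and let $L = 2 \log_q g$. Then, with an absolute implied constant,
$$
h(\nu) = \frac{e^{-\gamma + O(1/L)}}{L} \, q^g \Bigl( \frac{q}{q-1} \Bigr)^{N-1}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{Size},
$$
\log \frac{h(\nu)}{q^g} = - \sum_{n \geq 1} \frac{s_n(\nu)}{n r^n}
= \lambda \log \frac{q}{q-1} - \sum_{n < k} \frac{1}{n}
- \sum_{n \geq k} \frac{1}{n} \Bigl( \frac{\lambda}{q^n} + \frac{s_n(\nu)}{r^n} \Bigr),
$$
and the last sum is $O(1/k)$. The same lemma gives $k \geq L - O(1)$. If $k \geq 4$, it also gives $2g \geq \sigma_{k-1} \geq r^{k-1} - r^2$. So $k = L + O(1)$, and the result follows.
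\end{proof}

\begin{remarks*}
(i) The first cases of \eqref{BoundI} are known. If $d = 1$, it is Weil's bound $(q + 1 + 2r)^g$. If $d = 2$, then $\mu^*$ is concentrated at one point, and \eqref{BoundI} becomes
$$
\card{J_C(\FF_q)} \leq \Bigl( q + 1 + \frac{N^*(g) - q - 1}{g} \Bigr)^g,
$$
which also follows from the arithmetic-geometric inequality, as in \cite{AHL}. If $d \geq 3$, the matrix $T_{d-1}$ is positive definite of size at least $3$. Then $\mu^*$ has at least two atoms, and \eqref{BoundI} is strictly stronger than the inequality above.

(ii) If $m = 2$ and $N < N^*(g)$, then $V(z) = 1 - z^2$, and \eqref{BoundII} becomes
$$
\card{J_C(\FF_q)} \geq (q-1)^g \Bigl( \frac{r+1}{r-1} \Bigr)^{(N - q - 1)/(2r)}.
$$
This is a bound of the kind obtained by M.~Perret's convexity method (see \cite{AHL}). It is an equality for curves whose Frobenius eigenvalues are real. Condition \eqref{CondN} plays a role only when $m \geq 3$.
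\end{remarks*}

\section{Maximal Jacobians}
\label{sec_max}

The case of equality in Theorem \ref{Upper} gives exact values of $J_q(g)$.

\begin{theorem}
\label{Exact}
Assume that some curve $C_0$ of genus $g$ over $\FF_q$ has $N^*(g)$ rational points. Then $J_q(g) = \card{J_{C_0}(\FF_q)}$, and a curve $C$ of genus $g$ has $\card{J_C(\FF_q)} = J_q(g)$ if and only if $\card{C(\FF_q)} = N_q(g)$. Moreover, $\zeta_C(s) \leq \zeta_{C_0}(s)$ for every curve $C$ of genus $g$ and every real $s > 1$.
\end{theorem}

\begin{proof}
We have $\mu_{C_0} = \mu^*$ and $N_q(g) = N^*(g)$. Apply Theorem \ref{Upper} with $t = 1/q$ and with $t = q^{-s}$.
\end{proof}

This applies to the Hermitian and Suzuki curves, for which $d \leq 2$ and the value of $J_q(g)$ already follows from Remark (i) above. For the Ree curves, $d = 4$.

\begin{corollary}
\label{Ree}
Let $q_0 = 3^s$ with $s \geq 1$, let $q = 3 q_0^2$, and let $g = \frac{3}{2} q_0 (q-1)(q + q_0 + 1)$. Then
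$$
J_q(g) = (q + 3 q_0 + 1)^{q_0 (q^2 - 1)} \, (q+1)^{q_0 (q-1)(q + 3 q_0 + 1)/2},
$$
and this value is reached exactly by the Jacobians of the curves with $q^3 + 1$ rational points.
\end{corollary}

\begin{proof}
By \cite{HansenPedersen}, the Ree curve over $\FF_q$ has genus $g$ and $q^3+1$ rational points, and the numerator of its zeta function is
$$
(1 + 3 q_0 t + q t^2)^{q_0 (q^2-1)} \, (1 + q t^2)^{q_0 (q-1)(q + 3 q_0 + 1)/2}.
$$
For $N = q^3 + 1$ we have $d = 4$, $u = 0$, $\varphi = \pi/6$ and $r \cos \varphi = 3 q_0/2$. Formula \eqref{DefV} gives
$$
g^*(q^3+1) = \frac{\frac{3}{2} q_0 (q^3 - 1) - q (q^2 - 1)}{q + 1 - 3 q_0} = g.
$$
Hence $N^*(g) \leq q^3+1$, and the existence of the Ree curve forces equality. So Theorem \ref{Exact} applies.
\end{proof}

We end with the opposite range, where $q$ is large compared with $g$. There an elementary argument is enough.

\begin{proposition}
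\label{LargeQ}
Assume that $N_q(g) \geq q + 1 + (2g - \sqrt{2}) q^{1/2}$. Then every curve of genus $g$ whose Jacobian has $J_q(g)$ points has $N_q(g)$ points. For each $g$, the assumption holds for all sufficiently large $q$.
\end{proposition}

\begin{proof}
Let $b = (r+1)^2$. For a curve $C$ with Frobenius angles $\theta_i$, put $y_i = 2r(1 + \cos \theta_i)$, so that $0 \leq y_i < b$. Then
$$
\card{J_C(\FF_q)} = b^g \prod_{i=1}^{g} \Bigl( 1 - \frac{y_i}{b} \Bigr), \qquad
\sum_{i=1}^{g} y_i = q + 1 + 2 g r - \card{C(\FF_q)}.
$$
Let $Y = q + 1 + 2gr - N_q(g)$. By assumption $(Y+1)^2 \leq 2b$. If $C$ has $N_q(g)$ points, the product above is at least $1 - Y/b$. If $C$ has fewer points, it is at most
$$
e^{-(Y+1)/b} < 1 - \frac{Y+1}{b} + \frac{(Y+1)^2}{2 b^2} \leq 1 - \frac{Y}{b}.
$$
This proves the first assertion. For the second, we use the following consequence of Katz--Sarnak theory \cite{BHLR}: given $g$ and $\varepsilon > 0$, one has $N_q(g) \geq q + 1 + (2g - \varepsilon) q^{1/2}$ for all sufficiently large $q$.
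\end{proof}

\end{document}
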